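\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\newcommand{\id}{\mathit{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bP}{\mathsf{P}}
\newcommand{\sets}{\mathsf{Sets}}
\newcommand{\ob}{\mathrm{Ob}}
\newcommand{\red}{\stackrel{*}{\to}}
\newcommand{\eqv}{\stackrel{*}{\leftrightarrow}}
\newcommand{\Ri}{R_{\mathit{init}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}

\begin{document}

\title{Computing Kan extensions of actions\\ by reduction from the left}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Heyworth showed that the Kan extension of a category action can
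be computed from a presentation by completing a rewrite system. We give a
simpler proof, which needs neither Newman's lemma nor a classification of
overlaps. When terms are reduced from the left, the irreducible ones carry
an action of the free category even if the system is not confluent. One
induction shows that the rules hold everywhere once they hold after each
prefix of a left side. The resulting completion procedure terminates
whenever the original one does.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main result of Brown and Heyworth
\cite{BH}. That result starts from a presentation
$kan\langle\Gamma|\Delta|RelB|X|F\rangle$ of a Kan extension, and concerns
rewriting on the set $T$ of terms $x|p$, where $x$ is an element of one of
the sets $XA$ and $p$ is a path in $\Delta$ starting at $FA$. It has two
parts.
\begin{itemize}
\item The Kan extension is the quotient of $T$ by an initial rewrite
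system which can be read off from the presentation
\cite[Theorem 5.7]{BH}.
\item For a finite presentation and an admissible well-ordering of $T$,
there is a procedure which, if it terminates, returns an equivalent
complete system \cite[Theorem 6.19]{BH}.
\end{itemize}
These are Theorems \ref{kan} and \ref{main} below. Together they give
normal forms for the Kan extension. This may be infinite, in contrast
with the output of the enumerative methods of \cite{CLW,MSW}.

The first part is a direct check, and our proof of it is the usual one.
The work lies in the second. In \cite{BH} it is done by reducing
confluence to local confluence with Newman's lemma \cite{New}, and then
treating two kinds of disjoint reduction and five kinds of overlap. The
shortest alternative known to us is to embed the terms in a free monoid,
as Heyworth and Johnson point out \cite[Section 8]{HJ} and as is done for
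double cosets in \cite{BGHW}. One then quotes the Knuth--Bendix theory for
strings \cite{KB,BO}, which again consists of Newman's lemma and an
analysis of disjoint, nested and overlapping reductions. Bergman
\cite{Ber} merges the two steps into one induction, and keeps the three
cases.

We do not compare two arbitrary reductions of a word. We fix one way of
reducing, from the left, and call its result $\rho(w)$. Then
\[
\rho(sq)=\rho(\rho(s)q)
\]
holds with no assumption of confluence. So in asking whether a rule
$l\to r$ can change the value of $\rho$, we may assume that everything to
the left of $l$ is irreducible. The first step of the reduction can then
reach back from $l$ only over a prefix of a left side. This gives a single
finite test for completeness (Lemma \ref{test}):
\[
\rho(ul)=\rho(ur)\quad\text{for each rule $(l,r)$ and each proper prefix
$u$ of a left side,}
\]
the empty prefixes included. The procedure simply adjoins the pairs which
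fail. It does not search for overlaps, and its proof quotes no result from
rewriting theory. Section \ref{compare}, which the main proof does not
use, shows that nothing has been lost: the same induction justifies the
original algorithm, and ours terminates whenever that one does.

The ingredients have earlier sources. Proving a normal form theorem by
acting on the intended normal forms is van der Waerden's method
\cite{vdW}. Rewriting from the left, and treating a tag as an extra letter,
are found in Sims \cite[Chapter 2]{Sims}. Tags are drawn as arrows to or from
extra objects in \cite{BGHW}, where prefixes of left sides also serve as
the states of an automaton. The displayed identity for $\rho$, with the
resulting action, is used for partial monoids by Poinsot, Duchamp and Tollu
\cite[Lemma 12]{PDT}. The closest relative of our test known to us is the
theorem of Kapur, Musser and Narendran \cite{KMN} that only prime critical
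pairs need be examined. Our contribution is the short proof obtained by
using the identity in place of local confluence. We make no claim about
efficiency.

\section{Kan Extensions of Actions}

Arrows are composed from left to right. An \textbf{action} $X$ of a small
category $\bA$, or \textbf{$\bA$-set}, consists of a set $XA$ for each
object $A$ and a function $XA_1\to XA_2$, $x\mapsto x\cdot a$, for each
arrow $a:A_1\to A_2$, such that $x\cdot\id=x$ and
$(x\cdot a)\cdot a'=x\cdot(aa')$. A morphism of $\bA$-sets is a family of
functions commuting with the action.

Let $F:\bA\to\bB$ be a functor. An \textbf{extension} of $X$ along $F$ is
a $\bB$-set $Y$ with functions $e:XA\to Y(FA)$ satisfying
\begin{equation}\label{nat}
e(x)\cdot Fa=e(x\cdot a).
\end{equation}
An extension $(K,\ep)$ is the \textbf{Kan extension} if for every extension
$(Y,e)$ there is exactly one morphism $\alpha:K\to Y$ with
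$\alpha(\ep(x))=e(x)$ for all $x$.

\section{Presentations of Kan Extensions of Actions}

\begin{Def}
A \textbf{Kan extension presentation}
$\mathcal P=kan\langle\Gamma|\Delta|RelB|X|F\rangle$ consists of graphs
$\Gamma$ and $\Delta$, a set $RelB$ of pairs of parallel arrows in the free
category $\bP$ on $\Delta$, and graph morphisms $X:\Gamma\to\sets$ and
$F:\Gamma\to\bP$. It is \textbf{finite} if $\Gamma$, $\Delta$, $RelB$ and
the sets $XA$ are finite.
\end{Def}

Here \emph{parallel} means having the same source and the same target.
Finiteness of the sets $XA$ is assumed throughout \cite[Section 6]{BH} as
well.

Put $\bB=\bP/RelB$. Let $\bA$ be any category generated by $\Gamma$ on which
$X$ and $F$ induce an action and a functor to $\bB$; the free category on
$\Gamma$ will always do. We say that $\mathcal P$ \textbf{presents} the Kan
extension of this action along this functor. A $\bB$-set is just a
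$\bP$-set on which the two sides of each relation act alike. Condition
\eqref{nat} is preserved by composition, so it need only be checked for
arrows $a$ of $\Gamma$.

\section{$\bP$-sets}

Take the sets $XA$ to be disjoint. Enlarge $\Delta$ by a new object $*$ and
an arrow $x:*\to FA$ for each $x\in XA$. A \textbf{word} is an arrow of the
free category on the enlarged graph. Whenever we write a product of words,
it is understood to be defined. The words from $*$ to an object of $\Delta$
are the \textbf{terms}. Writing $xp$ for $x|p$, they form the set
\[
T=\bigsqcup_{B\in\ob\Delta}\ \bigsqcup_{A\in\ob\Gamma}XA\times\bP(FA,B),
\]
on which $\bP$ acts by right multiplication.

\begin{Def}
A \textbf{rewrite system} $R$ is a collection of \textbf{rules} $(l,r)$,
each a pair of parallel terms or of parallel arrows of $\bP$. We write
$slq\to_R srq$ for all words $s,q$ and all $(l,r)\in R$. The reflexive
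transitive closure of $\to_R$ is $\red_R$, and the equivalence relation it
generates is $\eqv_R$. A word is \textbf{irreducible} if no rule applies to
it. The system is \textbf{complete} if there is no infinite chain
$w_1\to_R w_2\to_R\cdots$ and any two equivalent words reduce to a common
word.
\end{Def}

The relation $\eqv_R$ is the least congruence on words which contains $R$.
No arrow of the enlarged graph ends at $*$, so a term can occur in a word
only as a prefix. Hence on $T$ the relation $\to_R$ is that of \cite{BH},
with its one-sided and two-sided rules. Rewriting preserves source and
target, so a complete system is in particular complete on $T$.

The \textbf{initial rewrite system} $\Ri$ consists of the pairs in $RelB$
and the pairs of terms $(x\,Fa,\ x\cdot a)$, for $a:A_1\to A_2$ in $\Gamma$
and $x\in XA_1$. We write $[t]$ for the class of a term $t$ under
$\eqv_{\Ri}$.

\begin{thm}\label{kan}
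The Kan extension presented by $\mathcal P$, finite or not, is given by
\[
KB=\{[t]: t\in T\text{ has target }B\},\qquad [t]\cdot p=[tp],\qquad
\ep(x)=[x].
\]
\end{thm}

\begin{proof}
Since $\eqv_{\Ri}$ is a congruence, $K$ is a $\bP$-set. The rules from
$RelB$ make it a $\bB$-set, and the other rules say that $\ep$ satisfies
\eqref{nat}. Let $(Y,e)$ be any extension. As $[xp]=\ep(x)\cdot p$, the only
possible $\alpha$ is
\[
\alpha[xp]=e(x)\cdot p.
\]
The right side is unchanged when $xp$ is rewritten by a rule from $RelB$,
because $Y$ is a $\bB$-set. It is unchanged by the other rules because of
\eqref{nat}. So $\alpha$ is well defined, and the formula shows that it
commutes with the action and sends $\ep(x)$ to $e(x)$.
\end{proof}

\section{Rewriting Procedures for Kan Extensions}

\subsection{Orderings}

Let $>_T$ be a well-ordering of $T$ which is \textbf{admissible}, meaning
that $t>_Tt'$ implies $tp>_Tt'p$. To orient rules between arrows of $\bP$
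we extend it as follows.

\begin{Def}
A \textbf{word ordering} is a well-founded strict partial ordering $>$,
relating only parallel words, such that $l>r$ implies $slq>srq$. It
\textbf{extends} $>_T$ if the two agree on parallel terms. It is
\textbf{total} if any two distinct parallel words are comparable.
\end{Def}

\begin{rem}\label{orders}
Every $>_T$ has an extension, for instance its own restriction to parallel
terms. The orderings constructed in \cite{BH} come with a monomial ordering
$>_P$ of $\bP$ such that $p>_Pp'$ implies $tp>_Ttp'$. Using $>_P$ on
parallel arrows of $\bP$ then gives a total extension. For a general $>_T$
there need be no total extension, since one may have $xb>_Txc$ and
$yc>_Tyb$ for parallel arrows $b,c$. We therefore do not assume totality.
\end{rem}

Fix any word ordering $>$ extending $>_T$. An \textbf{oriented system} is a
finite or infinite sequence of rules $(l,r)$ with $l>r$. Each rewriting step
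then decreases a word, so there are no infinite chains of steps. No left
side is an identity, since $\id>r$ would give $\id>r>r^2>\cdots$.

\subsection{Reduction}

Let $R$ be an oriented system. Among the occurrences of left sides in a
reducible word $w$, the \textbf{first occurrence} is the one which ends
furthest to the left, ties being decided by the order of the rules. Let
$\sigma(w)$ be the result of rewriting there, and for any word $w$ let
$\rho(w)$ be the irreducible word reached by iterating $\sigma$.

Occurrences inside a subword $y$ are ranked in the same way in $y$ as in the
whole word. Hence
\begin{equation}\label{local}
\sigma(vyq)=v\,\sigma(y)\,q\quad\text{if the first occurrence in $vyq$ lies
inside $y$.}
\end{equation}
If $s$ is reducible, the first occurrence in $sq$ lies inside $s$. So the
reduction of $sq$ begins by reducing $s$ to $\rho(s)$, and
\begin{equation}\label{action}
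\rho(sq)=\rho(\rho(s)q)\quad\text{for all words $s,q$.}
\end{equation}
In particular $n\cdot p=\rho(np)$ is an action of $\bP$ on the irreducible
terms, whatever $R$ may be.

\subsection{The Prefix Test}

\begin{Def}
Let $U$ consist of the identity words and the proper prefixes of the left
sides of $R$. A pair $(l,r)$ of parallel words \textbf{passes the test} for
$R$ if $\rho(ul)=\rho(ur)$ for every $u\in U$ such that $ul$ is defined.
\end{Def}

\begin{lem}\label{test}
An oriented system whose rules all pass the test is complete.
\end{lem}

\begin{proof}
It suffices to show that $w\to w'$ implies $\rho(w)=\rho(w')$, for then any
two equivalent words reduce to their common value of $\rho$. Suppose that
\[
w=slq\ \to\ srq=w'
\]
is a counterexample with $w$ minimal. Then $\rho$ is constant along every
chain of steps which starts below $w$.

The word $s$ is irreducible. Otherwise $\rho(s)lq<w$, and \eqref{action}
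would give
\[
\rho(w)=\rho(\rho(s)lq)=\rho(\rho(s)rq)=\rho(w').
\]
So the first occurrence in $w$ ends after $s$, and no later than the
displayed $l$. Write $s=vu$, where $u$ is the part of this occurrence lying
in $s$, possibly an identity. Then $u\in U$ and the occurrence lies inside
$ul$. Put $z=\rho(ul)=\rho(ur)$. By \eqref{local},
\[
\sigma(w)=v\,\sigma(ul)\,q\ \red\ vzq
\qquad\text{and}\qquad
w'=v\,ur\,q\ \red\ vzq .
\]
Both chains start below $w$. Hence
$\rho(w)=\rho(\sigma(w))=\rho(vzq)=\rho(w')$, a contradiction.
\end{proof}

\subsection{Completion Procedure}

\begin{alg}[Completion]\label{complete}\mbox{}
\begin{enumerate}
\item (Input:) A finite presentation $\mathcal P$ and a word ordering $>$
extending $>_T$.
\item (Initialise:) Let $E$ be a list of the pairs in $\Ri$.
\item (Loop:) Let $R$ be the list of those pairs in $E$ whose sides are
comparable, each written with its larger side first. Test every pair $(l,r)$
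of $E$ for $R$, and collect the pairs $(\rho(ul),\rho(ur))$ whose entries
differ. If there are any, append them to $E$ and repeat this step.
\item (Output:) The system $R^C:=R$.
\end{enumerate}
\end{alg}

Each round is a finite computation, since $E$ and $U$ are finite.

\begin{thm}\label{main}
Let $\mathcal P$ be a finite presentation of a Kan extension and let $>_T$
be an admissible well-ordering of $T$. If Algorithm \ref{complete}
terminates, then $R^C$ is a finite complete rewrite system, each of its
steps on $T$ decreases $>_T$, and $\eqv_{R^C}$ coincides with $\eqv_{\Ri}$.
\end{thm}

\begin{proof}
An appended pair already lies in $\eqv_E$, so $\eqv_E$ equals $\eqv_{\Ri}$
throughout. At termination every pair of $E$ passes the test for the
oriented system $R^C$, and passing does not depend on the order of the two
sides. Thus $R^C$ is complete by Lemma \ref{test}. Its rules come from $E$.
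Conversely, the test with $u$ an identity shows that the two sides of each
pair of $E$ have a common reduct under $R^C$. So $\eqv_{R^C}$ equals
$\eqv_E$.
\end{proof}

\section{Interpreting the Output}

Suppose that the algorithm terminates, and form $\rho$ from $R^C$. By
Theorem \ref{main}, the class $[t]$ contains exactly one irreducible term,
namely $\rho(t)$. Theorem \ref{kan} now takes the following form.

\begin{cor}
The set $KB$ may be taken to be the set of irreducible terms with target
$B$, with action $n\cdot p=\rho(np)$ and with $\ep(x)=\rho(x)$.
\end{cor}

\section{Example of the Procedure}

We work the example of \cite[Section 8]{BH} by hand. The graph $\Delta$ has
arrows
\[
b_1:B_1\to B_2,\quad b_2:B_2\to B_3,\quad b_3:B_3\to B_1,\quad
b_4:B_1\to B_1,\quad b_5:B_1\to B_3,
\]
and the new arrows are $x_1,x_2,x_3:*\to B_1$ and $y_1,y_2:*\to B_2$. With
the length-lexicographic ordering the initial rules are
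\begin{gather*}
x_1b_1\to y_1,\qquad x_2b_1\to y_2,\qquad x_3b_1\to y_1,\\
y_1b_2b_3\to x_1,\qquad y_2b_2b_3\to x_2,\qquad b_1b_2b_3\to b_4 .
\end{gather*}
All the tests with $u$ an identity succeed. Only the last rule can be
multiplied on the left by anything else, and the other members of $U$ with
target $B_1$ are $x_1,x_2,x_3$. The words $x_ib_1b_2b_3$ reduce to
$x_1,x_2,x_1$ respectively, while the $x_ib_4$ are irreducible. So we adjoin
\[
x_1b_4\to x_1,\qquad x_2b_4\to x_2,\qquad x_3b_4\to x_1 .
\]
The set $U$ is unchanged and every test now succeeds. These nine rules are
the ones found in \cite{BH}.

\section{Comparison with Completion by Overlaps}\label{compare}

For rules $(l,r)$ and $(l',r')$, the five rows of the overlap table of
\cite{BH} give, in our notation, the \textbf{critical pairs}
\begin{enumerate}[i)]
\item $(pr'p',\,r)$, where $l=pl'p'$;
\item $(r'p',\,ur)$, where $l'p'=ul$ and $u$ is a nonempty proper prefix of
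$l'$.
\end{enumerate}

\begin{cor}\label{overlap}
An oriented system is complete if the two entries of every critical pair
have a common reduct.
\end{cor}

\begin{proof}
The proof of Lemma \ref{test} used the test only to obtain a common reduct
$z$ of $\sigma(ul)$ and $ur$. For the $u$ chosen there, these two words form
a critical pair of type i) if $u$ is an identity, and of type ii) otherwise.
\end{proof}

The original procedure \cite[Algorithm 6.20]{BH} adds only oriented pairs of
equivalent words, and stops only when all critical pairs resolve. So
Corollary \ref{overlap} proves it correct too. When it stops, its output is
a system $S$ of the kind required in the next result, for the total ordering
of Remark \ref{orders}. The proof is a limit argument in the manner of Huet
\cite{Huet}.

\begin{prop}
Suppose that $>$ is total and that some finite oriented complete system $S$
generates the same congruence on words as $\Ri$. Then Algorithm
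\ref{complete} terminates.
\end{prop}

\begin{proof}
Suppose not. Let $R_k$ be the list of rules in round $k$. Each $R_k$ is an
initial segment of the next; let $R_\infty$ be their union. Write $\rho_k$
and $\rho_\infty$ for the corresponding reductions. By totality, all these
systems generate the same congruence as $\Ri$.

For a fixed word $w$ we have $\rho_k(w)=\rho_\infty(w)$ for all large $k$.
Indeed, computing $\rho_\infty(w)$ uses finitely many rules, and once $R_k$
contains them it makes the same steps. So if a rule $(l,r)$ of $R_\infty$
failed the test for $R_\infty$ at $u$, then the pair
$(\rho_\infty(ul),\rho_\infty(ur))$ or its reverse would be appended in some
round and become a rule. This is impossible, as both entries are irreducible
for $R_\infty$. By Lemma \ref{test}, $R_\infty$ is complete.

For $(l,r)\in S$ it follows that $\rho_\infty(l)=\rho_\infty(r)\leq r<l$, so
$l$ is reducible by $R_\infty$. Since $S$ is finite, some $R_k$ reduces every
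left side of $S$. Words irreducible for $R_k$ are then irreducible for $S$,
so two equivalent such words are equal. Hence every test succeeds in round
$k$, a contradiction.
\end{proof}

\end{document}
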